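\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=0.25em}
\usepackage[skip=4pt, indent=10pt]{parskip}

\newcommand\cE{\mathscr{E}}
\newcommand\cF{\mathscr{F}}
\newcommand\cG{\mathscr{G}}
\newcommand\cH{\mathscr{H}}
\newcommand\cK{\mathscr{K}}
\newcommand\cL{\mathscr{L}}
\newcommand\cO{\mathscr{O}}
\newcommand\cV{\mathscr{V}}
\newcommand\fa{\mathfrak{a}}
\def\bP{\mathbf{P}}
\def\bR{\mathbf{R}}
\def\bZ{\mathbf{Z}}
\def\sfB{\mathsf{B}}
\def\sfG{\mathsf{G}}
\def\sfS{\mathsf{S}}
\def\sfT{\mathsf{T}}
\def\sfX{\mathsf{X}}
\def\sfY{\mathsf{Y}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\fnt}{\mathrm{fnt}}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\Nilp}{\mathrm{Nilp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
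\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\IndPerf}{IndPerf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\cone}{cone}

\title{Tame local Betti Langlands as a double centralizer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Dhillon and Taylor that identifies the universal monodromic affine Hecke category, over the integers, with ind-coherent sheaves on the Steinberg stack. We start from the same two Whittaker equivalences as they do. On compact objects the theorem is a double centralizer statement, which we prove by dimension shifting, for all reductive groups at once.
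\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper gives a simpler proof of the tame local Betti geometric Langlands equivalence of Dhillon and Taylor \cite{DT25b}. The statement is unchanged: the coefficients are the integers, the reductive group is arbitrary, and the equivalence is monoidal.

\subsection*{Background}
Kazhdan and Lusztig realized the affine Hecke algebra in the equivariant K-theory of the Steinberg variety \cite{KL87}. Bezrukavnikov lifted this to an equivalence of categories for sheaves with unipotent monodromy \cite{Bez16}, building on his work with Arkhipov \cite{AB09}. Ben-Zvi and Nadler conjectured a version in which the monodromy ranges over the whole dual torus \cite{BZN18}.

Dhillon and Taylor proved the conjecture in two papers. The first \cite{DT25a} describes the Iwahori--Whittaker module and its endomorphisms in coherent terms. The second \cite{DT25b} deduces the conjecture from these descriptions. We use the first paper and replace the second.

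\subsection*{Notation}
Fix a complex reductive group $G$, and let $I$ be the prounipotent radical of an Iwahori subgroup of $G((t))$. We write
\[\cH \coloneqq \Shv_{\Nilp}(I \backslash G((t))/I)\]
for the universal monodromic affine Hecke category. Its objects are the complexes of sheaves of abelian groups, in the analytic topology, that are locally constant on each Iwahori orbit. Stalks need not be finitely generated.

Let $\sfG$ be the dual group over $\bZ$, with opposite Borel $\sfB$. Put $\widetilde{\sfG} \coloneqq \sfG \times^{\sfB} \sfB$ and $\St \coloneqq \widetilde{\sfG} \times_{\sfG} \widetilde{\sfG}$. We abbreviate the quotient stacks by
\[\sfS \coloneqq \sfG/\sfG, \qquad \sfX \coloneqq \widetilde{\sfG}/\sfG, \qquad \sfY \coloneqq \St/\sfG = \sfX \times_\sfS \sfX.\]
As in \cite{DT25b}, $\IndCoh_\sfG(\St) = \IndCoh(\sfY)$ means the ind-completion of the category $\Coh(\sfY)$ of bounded coherent complexes.

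\subsection*{Statement of results}
We prove the following theorem of \cite{DT25b}.

\begin{theorem}\label{Main}
For every $G$, the categories $\cH$ and $\IndCoh_\sfG(\St)$, equipped with convolution, are monoidally equivalent.
\end{theorem}

More precisely, the compact objects on both sides are identified with one category of endofunctors:
\begin{equation}\label{Centralizer}
\cH^{\cpt} \xrightarrow{\ \sim\ } \End_{\Perf(\sfS)}(\Perf(\sfX)) \xleftarrow{\ \sim\ } \Coh(\sfY).
\end{equation}

\subsection*{Construction of the functor}
By \cite{DT25a}, the Hecke category acts $\IndPerf(\sfS)$-linearly on $\IndPerf(\sfX)$. The category of all continuous linear endofunctors sees only a quotient of $\cH$, which is why the argument of \cite{DT25b} must be followed by a renormalization.

We keep only the endofunctors that preserve perfect complexes. These are exactly the coherent kernels (Proposition \ref{Kernels}). Thus the action gives a monoidal functor $\Phi: \cH \to \IndCoh(\sfY)$ that already has the correct target.

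\subsection*{Dimension shifting}
The functor $\Phi$ sends the big tilting sheaf $\Xi$ to $\cO_\sfY$, and it preserves Hom out of $\Xi$. Both facts are formal. To extend them to an equivalence we show that, on each side, twists of this one object cover a set of generators.

For coherent sheaves this is Serre's theorem on global generation. Its constructible counterpart is Proposition \ref{Cover}: every standard sheaf $\Delta_w$ receives a map
\[\Delta_{wv} * \Xi * \nabla_{v^{-1}} \to \Delta_w\]
with connective fiber. The element $v$ is found by extending a line segment through the alcove of $w$ until it reaches a lattice point.

It follows on either side that a bounded below object vanishes if it is orthogonal to the twists. Applying this to the cones of the unit and the counit of $\Phi$ proves the theorem.

\subsection*{Comparison to other work}
The closest work is \cite{DT25b}, and we take two ideas from it. One is to obtain a monoidal functor from the commuting Hecke and bi-Whittaker actions. The other is to bound its amplitude using double cosets for the finite Weyl group. Our Proposition \ref{Amplitude} is a version of their Proposition 7.3, which they relate to Proposition 41 of \cite{Bez16}.

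The plan of matching $\Xi$ with the structure sheaf and then approximating by perfect complexes is Bezrukavnikov's. So is the idea of translating far into a chamber to reach minimal coset representatives, which appears in Lemma 38 of \cite{Bez16} and again in Proposition 4.1 of \cite{DT25b}. There it is used to detect objects. We use it to cover the standard sheaves.

Over a field of characteristic zero, Proposition \ref{Kernels} is a case of the kernel theorem of Ben-Zvi, Nadler and Preygel \cite[Theorem 3.0.2]{BZNP17}. Their hypothesis that the base is a perfect stack is not available over $\bZ$, so we give a direct proof by monadicity.

Propositions \ref{Kernels} and \ref{Cover} allow us to omit the following parts of \cite{DT25b}:
\begin{enumerate}
\item[-] proper dualizability and the construction of a fully faithful left adjoint (Sections 2 and 3),
\item[-] the study of the kernel by affine tilting sheaves and perverse cohomology (Section 4),
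\item[-] the Kunneth formulas for ind-perfect complexes, with the equivariant resolution of the diagonal taken from \cite{FS21} (Sections 5 and 6),
\item[-] the t-structure on a relative tensor product of categories (Section 6),
\item[-] pseudo-compact objects, and the reduction to groups with connected center (Section 8).
\end{enumerate}
No result proved in \cite{DT25b} is used below. The one deep input, common to both proofs, is Theorem \ref{Whittaker}.

\section{Preliminaries}
This section records the standard facts that we need on each side, and states the theorem that we import.

Categories are stable $\bZ$-linear $\infty$-categories, functors are derived, and $\Hom$ denotes the complex of maps. Linear functors between cocomplete module categories are assumed continuous. For a complex $M$, the notation $M \geq m$ means that $H^i(M) = 0$ for $i < m$.

\subsection*{Coherent sheaves on the Steinberg stack}
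Write $\pi: \sfX \to \sfS$ and $p_1, p_2: \sfY \to \sfX$ for the projections. These maps are schematic and projective. The stacks $\sfX$ and $\sfS$ are smooth over $\bZ$, so on them coherent and perfect complexes coincide. In particular $\pi_*$ preserves perfect complexes.

By the Bruhat decomposition, each fiber of $\St$ over $\Spec \bZ$ has the expected dimension $\dim \sfG$. Hence $\St$ is a local complete intersection and agrees with the derived fiber product. In particular base change holds for the square defining $\sfY$.

The category $\QCoh(\sfY)$ is monoidal under convolution. It acts $\QCoh(\sfS)$-linearly on $\QCoh(\sfX)$ by
\[\cK * \cE \coloneqq p_{1*}(\cK \otimes p_2^* \cE).\]
We write $\cG \boxtimes \cE \coloneqq p_1^* \cG \otimes p_2^* \cE$.

A character $\lambda$ of $\sfB$ gives a line bundle $\cO(\lambda)$ on $\sfX$. Fix one such bundle $\cL$ whose character is very ample on $\sfG/\sfB$, giving an embedding $\sfG/\sfB \subset \bP^d$.

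\begin{lemma}\label{Serre}
Let $\cK \in \QCoh(\sfY)$.
\begin{enumerate}[label=(\alph*)]
\item\label{Serre1} If $\cK$ is coherent, then $\cK * -$ preserves $\Perf(\sfX)$ and has finite cohomological amplitude.
\item\label{Serre2} If $\cK * \cL^j$ is perfect for $0 \leq j \leq d$, then $\cK$ is coherent. If these complexes vanish, then so does $\cK$.
\item\label{Serre3} If $\cK$ is coherent and $m \gg 0$, then $\cK * \cL^m$ and $\cK$ have nonzero cohomology in the same degrees. If moreover $\cK$ lies in degree zero, then the counit $(\cK * \cL^m) \boxtimes \cL^{-m} \to \cK$ is surjective on $H^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may forget the $\sfG$-equivariance. Then $\St$ is a closed subscheme of $\widetilde{\sfG} \times \bP^d$, the map $p_1$ is the projection, and $p_2^* \cL = \cO(1)$. Part \ref{Serre1} holds because $p_1$ is projective and $\widetilde{\sfG}$ is regular of finite dimension.

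For \ref{Serre2}, Beilinson's resolution on $\bP^d$ \cite{Bei78} expresses the direct image of $\cK(d)$ on $\widetilde{\sfG} \times \bP^d$ as an iterated extension of the exterior products of $\cK * \cL^{d-i}$ with $\Omega^i(i)[i]$, for $0 \leq i \leq d$.

Part \ref{Serre3} is Serre's vanishing and global generation theorem, applied to the finitely many cohomology sheaves of $\cK$.
\end{proof}

By \ref{Serre1} and \ref{Serre2}, $\Coh(\sfY)$ is closed under convolution. The monoidal structure on $\IndCoh(\sfY)$ is obtained by ind-extension.

\subsection*{The affine Hecke category}
Let $\Lambda$ be the coweight lattice of $G$, and let $W = W^{\fnt} \ltimes \Lambda$ be the extended affine Weyl group, with length function $\ell$. Put $R \coloneqq \bZ[\Lambda]$ and $\sfT \coloneqq \Spec R$. The ring $R$ has finite global dimension, and acts on objects of $\cH$ by right monodromy.

For $w \in W$, let $\Delta_w$ and $\nabla_w$ be the $!$- and $*$-extensions of the universal local system on the corresponding orbit, with the perverse shift. Let $\Xi$ be the big tilting sheaf in the finite Hecke category $\cH^{\fnt}$. We use the following standard properties, for which see \cite{DT25a}, and \cite{Tay25} in the finite case.
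\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The $\Delta_w$ are compact generators of $\cH$. The complex $\Hom(\Delta_w, \nabla_v)$ is $R$ if $w = v$, and zero otherwise. By the Cousin filtration, every $A \in \cH$ is a filtered colimit of finite iterated extensions of the objects $\nabla_w \otimes_R \Hom(\Delta_w, A)$.
\item\label{H2} The unit is $\Delta_1 = \nabla_1$, and $\Delta_w$ is invertible with inverse $\nabla_{w^{-1}}$. If $\ell(wv) = \ell(w) + \ell(v)$, then $\Delta_w * \Delta_v \simeq \Delta_{wv}$ and $\nabla_w * \nabla_v \simeq \nabla_{wv}$.
\item\label{H3} For a finite or affine simple reflection $s$, with coroot $\alpha \in \Lambda$, there is a triangle
\[\Delta_s \to \nabla_s \to \cone(e^\alpha - 1: \Delta_1 \to \Delta_1).\]
\item\label{H4} There is a map $\Xi \to \Delta_1$ whose fiber is an iterated extension of the $\Delta_x$ with $1 \neq x \in W^{\fnt}$.
\end{enumerate}
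Thus $\cH$ is compactly generated by invertible objects, and its unit is compact. So it is rigid, and its compact objects are its dualizable objects. The same holds for $\cH^{\fnt}$.

\subsection*{The Iwahori--Whittaker category}
The functor $\Hom(\Xi, -)$ is monoidal from $\cH^{\fnt}$ to $R$-bimodules, so it makes $\QCoh(\sfT)$ an $\cH^{\fnt}$-module. The Iwahori--Whittaker category is the induced module
\[\cH_\chi \coloneqq \cH \otimes_{\cH^{\fnt}} \QCoh(\sfT).\]
Let $e \in \cH_\chi$ be the image of $\cO_\sfT$. Whittaker averaging is the functor $\Av: \cH \to \cH_\chi$ given by $A \mapsto A * e$.

The finite averaging functor $\Hom(\Xi, -): \cH^{\fnt} \to \QCoh(\sfT)$ has a left adjoint sending $\cO_\sfT$ to $\Xi$. This adjoint is $\cH^{\fnt}$-linear by rigidity. Inducing the adjunction gives the last property that we need.
\begin{enumerate}[label=(H\arabic*), start=5]
\item\label{H5} The functor $\Av$ has an $\cH$-linear left adjoint $\Av^L$, with $\Av^L(e) \simeq \Xi$.
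\end{enumerate}

The bi-Whittaker category is $\End_\cH(\cH_\chi)$. The following statement combines the two main theorems of \cite{DT25a}; see Sections 1.3--1.6 there. Like \cite{DT25b}, we state them for the left module.

\begin{theorem}[Dhillon--Taylor]\label{Whittaker}
Let $G$ be any reductive group.
\begin{enumerate}[label=(\alph*)]
\item\label{Whittaker1} There is a continuous monoidal functor $F: \IndPerf(\sfX) \to \cH$, with $F(\cO(\lambda)) \simeq \nabla_\lambda$ for dominant $\lambda$, such that $\Av \circ F$ is an equivalence $\IndPerf(\sfX) \simeq \cH_\chi$.
\item\label{Whittaker2} There is a monoidal equivalence $\IndPerf(\sfS) \simeq \End_\cH(\cH_\chi)$ for which $\Av \circ F$ is $\IndPerf(\sfS)$-linear. Here $\IndPerf(\sfS)$ acts on $\IndPerf(\sfX)$ through $\pi^*$.
\end{enumerate}
\end{theorem}

From now on we identify $\cH_\chi$ with $\IndPerf(\sfX)$, so that $e = \cO_\sfX$. Then $\cH$ acts on $\IndPerf(\sfX)$ by $\IndPerf(\sfS)$-linear functors. Compact objects of $\cH$ preserve $\Perf(\sfX)$, because the invertible objects $\Delta_w$ do.

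If $\cG$ is perfect, then $F(\cG)$ is dualizable and hence compact. Since $F$ is monoidal, $F(\cG) * \cE \simeq \cG \otimes \cE$. In particular the invertible object $J_\lambda \coloneqq F(\cO(\lambda))$ acts by tensoring with $\cO(\lambda)$.

\subsection*{Double cosets}
Up to finitely many choices, the standard and costandard sheaves are the objects $J_\lambda$.

\begin{lemma}\label{Cosets}
There is a finite set $\Sigma \subset \cH^{\cpt}$ such that every $\Delta_w$ and every $\nabla_w$ is isomorphic to $A * J_\lambda * B$ for some $A, B \in \Sigma$ and $\lambda \in \Lambda$.
\end{lemma}
\begin{proof}
Let $s \in W^{\fnt}$ be a simple reflection. By \ref{H2}, $\Delta_{sw}$ is isomorphic to $\Delta_s * \Delta_w$ or to $\nabla_s * \Delta_w$. The analogous statements hold on the right and for costandards.

Each double coset $W^{\fnt} w W^{\fnt}$ contains a dominant coweight $\lambda$ and an antidominant coweight $\mu$. For these, $\nabla_\lambda \simeq J_\lambda$ and $\Delta_\mu \simeq \nabla_{-\mu}^{-1} \simeq J_\mu$. So we may take $\Sigma$ to consist of the convolutions of at most $\ell(w_0)$ factors of the form $\Delta_s$ or $\nabla_s$, where $w_0 \in W^{\fnt}$ is the longest element.
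\end{proof}

\section{Construction of the functor}
In this section we identify the linear endofunctors of $\Perf(\sfX)$ with coherent kernels. This defines $\Phi$, which we then evaluate on the big tilting sheaf.

\subsection*{Coherent kernels}
We regard $\End_{\Perf(\sfS)}(\Perf(\sfX))$ as the full subcategory of $\End_{\IndPerf(\sfS)}(\IndPerf(\sfX))$ consisting of the functors that preserve perfect complexes. Lemma \ref{Serre}\ref{Serre1} gives a monoidal functor
\[\act: \Coh(\sfY) \to \End_{\Perf(\sfS)}(\Perf(\sfX)), \qquad \cK \mapsto \cK * -.\]

For $\cG \in \IndPerf(\sfX)$, let $f_\cG \coloneqq \cG \otimes \pi^*(-)$ be the linear functor $\IndPerf(\sfS) \to \IndPerf(\sfX)$ that sends $\cO_\sfS$ to $\cG$. If $\cE$ is perfect, then $f_\cE$ has a linear right adjoint $g_\cE$, the ind-extension of $\pi_*(\cE^\vee \otimes -)$. For perfect $\cG$ and $\cE$, base change and the projection formula give an isomorphism of linear functors
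\begin{equation}\label{RankOne}
f_\cG \circ g_\cE \xrightarrow{\ \sim\ } \act(\cG \boxtimes \cE^\vee).
\end{equation}

We will use twice that precomposition reverses adjunctions: if $f$ is left adjoint to $g$, then $- \circ g$ is left adjoint to $- \circ f$.

\begin{proposition}\label{Kernels}
The functor $\act$ is a monoidal equivalence.
\end{proposition}
\begin{proof}
By Lemma \ref{Generator} below, some object $\cE$ generates $\Perf(\sfX)$ as a thick $\Perf(\sfS)$-submodule. Enlarge $\cE$ so that it has $\cO, \cL, \dots, \cL^d$ as summands. Consider the continuous functors
\begin{align*}
U&: \QCoh(\sfY) \to \QCoh(\sfX), & \cK &\mapsto \cK * \cE, \\
U'&: \End_{\IndPerf(\sfS)}(\IndPerf(\sfX)) \to \IndPerf(\sfX), & b &\mapsto b(\cE).
\end{align*}
By Lemma \ref{Serre}, $U$ is conservative and $U^{-1}(\Perf(\sfX)) = \Coh(\sfY)$. Because $\cE$ generates, $U'$ is conservative and $U'^{-1}(\Perf(\sfX)) = \End_{\Perf(\sfS)}(\Perf(\sfX))$.

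The functor $U$ has the left adjoint $L(\cG) = \cG \boxtimes \cE^\vee$. The functor $U'$ is precomposition with $f_\cE$, so it has the left adjoint $L'(\cG) = f_\cG \circ g_\cE$. Hence $U$ and $U'$ are monadic, by the Barr--Beck theorem \cite[Theorem 4.7.3.5]{Lur17}. Both monads send a perfect complex $\cG$ to the perfect complex $\cG \otimes \pi^* \pi_*(\cE^\vee \otimes \cE)$. Therefore the source and target of $\act$ are both monadic over $\Perf(\sfX)$, and $U' \circ \act \simeq U$.

A functor between monadic categories that commutes with the forgetful functors is an equivalence if the induced map between their left adjoints is an isomorphism \cite[Corollary 4.7.3.16]{Lur17}. Here this map is $L' \to \act \circ L$. It equals \eqref{RankOne}, because \eqref{RankOne} matches the units of the two adjunctions, both of which come from the coevaluation $\cO_\sfX \to \cE^\vee \otimes \cE$.
\end{proof}

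It remains to supply the generator.

\begin{lemma}\label{Generator}
As a thick $\Perf(\sfS)$-submodule, $\Perf(\sfX)$ is generated by one object.
\end{lemma}
\begin{proof}
Choose very ample characters $\lambda_1, \dots, \lambda_k$ that generate the group $\Lambda$. The global sections of $\cO(\lambda_i)$ on $\sfG/\sfB$ give a vector bundle $\cV_i$ on $\sfS$, of some rank $r_i$, and a surjection $\pi^* \cV_i \to \cO(\lambda_i)$. Its Koszul complex is exact, with terms $\pi^* \wedge^j \cV_i \otimes \cO(-j\lambda_i)$ for $0 \leq j \leq r_i$. The bundles $\wedge^0 \cV_i$ and $\wedge^{r_i} \cV_i$ at the two ends are invertible. So a thick submodule that contains $r_i$ consecutive terms of a progression $\{\cO(\mu + j\lambda_i)\}_{j \in \bZ}$ contains all of them. Hence every $\cO(\lambda)$ lies in the thick submodule generated by
\[\cE_0 \coloneqq \bigoplus_{0 \leq a_i < r_i} \cO(a_1 \lambda_1 + \dots + a_k \lambda_k).\]

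The objects $\Delta_w * \cO_\sfX$ are compact generators of $\IndPerf(\sfX)$, since $\Av$ is continuous and essentially surjective. By Lemma \ref{Cosets}, each has the form $A * (\cO(\lambda) \otimes (B * \cO_\sfX))$ with $A, B \in \Sigma$. Since $A$ acts linearly, the finite sum $\bigoplus_{A, B \in \Sigma} A * (\cE_0 \otimes (B * \cO_\sfX))$ is a generator.
\end{proof}

\subsection*{The functor}
Composing the Hecke action with the inverse of $\act$ gives a monoidal functor $\cH^{\cpt} \to \Coh(\sfY)$. We denote its ind-extension by
\[\Phi: \cH \to \IndCoh(\sfY).\]
It is monoidal and preserves compact objects, so it has a continuous right adjoint $\Psi$. By construction $\Phi(A) * \cE \simeq A * \cE$ for $A$ compact and $\cE$ perfect.

\subsection*{The big tilting sheaf}
The next proposition is the only place where we use that the functor in Theorem \ref{Whittaker}\ref{Whittaker2} is an equivalence.

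\begin{proposition}\label{Tilting}
The functor $\Phi$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{Tilting1} For $\cG \in \Perf(\sfX)$ and $\lambda \in \Lambda$, we have $\Phi(F(\cG) * \Xi * J_{-\lambda}) \simeq \cG \boxtimes \cO(-\lambda)$. In particular $\Phi(\Xi) \simeq \cO_\sfY$.
\item\label{Tilting2} Let $P = A * \Xi * A'$ with $A, A' \in \cH$ invertible. Then $\Hom(P, B) \to \Hom(\Phi P, \Phi B)$ is an isomorphism for all $B \in \cH^{\cpt}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply $\Fun_\cH(-, \cH_\chi)$ to the adjunction \ref{H5}. This gives an adjoint pair of $\End_\cH(\cH_\chi)$-linear functors
\[- \circ \Av: \End_\cH(\cH_\chi) \rightleftarrows \Fun_\cH(\cH, \cH_\chi) = \cH_\chi : - \circ \Av^L.\]
Its comonad is the action of $\Av^L \Av(\Delta_1) \simeq \Xi$ on $\cH_\chi$. The left adjoint sends the identity to $e$, so Theorem \ref{Whittaker} identifies it with $f_{\cO}$. Hence $\Xi$ acts by the linear functor $f_\cO \circ g_\cO$.

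For any $A \in \cH$, the composite of $f_\cO$ with the action of $A$ is $f_{A * \cO}$, by linearity. This gives $F(\cG) \circ f_\cO \simeq f_\cG$ and $J_\lambda \circ f_\cO \simeq f_{\cO(\lambda)}$. Passing to right adjoints in the latter gives $g_\cO \circ J_{-\lambda} \simeq g_{\cO(\lambda)}$. So $F(\cG) * \Xi * J_{-\lambda}$ acts by $f_\cG \circ g_{\cO(\lambda)}$, and \eqref{RankOne} proves \ref{Tilting1}.

For \ref{Tilting2} we may assume $P = \Xi$, since $\Phi$ is monoidal. Note that $\Av(B) \simeq p_{1*} \Phi B$. The unit $e \to \Av(\Xi)$ of \ref{H5} therefore corresponds to a map $\eta: \cO_\sfY \to \Phi \Xi$. The adjunction \ref{H5} says that the composite
\[\Hom(\Xi, B) \xrightarrow{\ \Phi\ } \Hom(\Phi \Xi, \Phi B) \xrightarrow{\ - \circ \eta\ } \Hom(\cO_\sfY, \Phi B) \simeq \Hom(e, \Av(B))\]
is an isomorphism. Taking $B = \Xi$, we find that the isomorphism $\cO_\sfY \simeq \Phi \Xi$ of \ref{Tilting1} factors through $\eta$. So $\eta$ is a split injection of line bundles, hence an isomorphism. Thus the first arrow is an isomorphism for all $B$.
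\end{proof}

\section{Boundedness}
In this section we show that $\Phi$ and $\Psi$ preserve objects that are bounded below, and give a criterion for such an object to vanish.

\subsection*{Test objects}
The following definition lets us treat the two sides together.

\begin{definition}
The \emph{test objects} of $\cH$ are the $\Delta_w$. The \emph{test objects} of $\IndCoh(\sfY)$ are the coherent sheaves placed in degree zero. In either category, we call an object $C$
\begin{enumerate}
\item[-] \emph{connective} if it is a finite iterated extension of objects $A[i]$, with $A$ a test object and $i \geq 0$,
\item[-] \emph{bounded below} if there is one integer $m$ such that $\Hom(A, C) \geq m$ for all test objects $A$.
\end{enumerate}
\end{definition}

In both categories the test objects are compact generators, and the bounded below objects are closed under cones. Each $\nabla_v$ is bounded below by \ref{H1}, and so is each object of $\Coh(\sfY)$.

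\begin{lemma}[Dimension shifting]\label{Shift}
Let $C$ be a bounded below object of $\cH$ or of $\IndCoh(\sfY)$. Suppose that every test object $A$ receives a map $P \to A$ with connective fiber and with $\Hom(P, C) = 0$. Then $C = 0$.
\end{lemma}
\begin{proof}
Suppose that $\Hom(A, C) \geq m$ for all test objects $A$. Then $\Hom(K, C) \geq m$ for all connective $K$. Taking for $K$ the fiber of $P \to A$, we get
\[\Hom(A, C) \simeq \Hom(K, C)[-1] \geq m + 1.\]
By induction $\Hom(A, C) = 0$ for all test objects $A$.
\end{proof}

\subsection*{Amplitude}
The double coset decomposition gives an estimate that is uniform in $w$.

\begin{proposition}\label{Amplitude}
There is an integer $n$ such that $\Phi \Delta_w$ and $\Phi \nabla_w$ lie in degrees $[-n, n]$ for all $w \in W$.
\end{proposition}
\begin{proof}
By Lemma \ref{Serre}\ref{Serre1}, the finitely many objects of $\Sigma$ act on $\Perf(\sfX)$ with amplitude in a common interval $[-a, a]$. Each $J_\lambda$ acts t-exactly. By Lemma \ref{Cosets}, $\Delta_w * \cL^m$ and $\nabla_w * \cL^m$ lie in degrees $[-2a, 2a]$ for all $w$ and $m$. Now apply Lemma \ref{Serre}\ref{Serre3}.
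\end{proof}

\begin{proposition}\label{Bounded}
Both $\Phi$ and $\Psi$ preserve bounded below objects.
\end{proposition}
\begin{proof}
Suppose that $C \in \IndCoh(\sfY)$ is bounded below, with bound $m$. Since $\Phi \Delta_w[n]$ is connective, $\Hom(\Delta_w, \Psi C) \simeq \Hom(\Phi \Delta_w, C) \geq m - n$ for all $w$.

Next suppose that $A \in \cH$ is bounded below, so that $M_w \coloneqq \Hom(\Delta_w, A) \geq m$ for all $w$. Let $\cK$ be a coherent sheaf in degree zero, and let $r$ be the global dimension of $R$. The functor $\Hom(\cK, \Phi(-))$ is continuous, and $\Hom(\cK, \Phi \nabla_w) \geq -n$. Hence
\[\Hom(\cK, \Phi(\nabla_w \otimes_R M_w)) \simeq \Hom(\cK, \Phi \nabla_w) \otimes_R M_w \; \geq \; m - n - r.\]
This bound is preserved by extensions and filtered colimits. So \ref{H1} gives $\Hom(\cK, \Phi A) \geq m - n - r$.
\end{proof}

\section{Full faithfulness}
In this section we cover the standard sheaves by twists of $\Xi$, and conclude that $\Phi$ is fully faithful.

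\subsection*{Covering the standard sheaves}
The following is the constructible analogue of Lemma \ref{Serre}\ref{Serre3}.

\begin{proposition}\label{Cover}
For every $w \in W$ there are $v \in W$ and a map
\[\Delta_{wv} * \Xi * \nabla_{v^{-1}} \to \Delta_w\]
with connective fiber.
\end{proposition}
\begin{proof}
First we recall why $- * \nabla_z$ preserves connective objects for every $z \in W$; compare \cite{Tay25}. Elements of length zero permute the standard sheaves, so by \ref{H2} we may assume that $z = s$ is a simple reflection. If $ys < y$, then $\Delta_y * \nabla_s \simeq \Delta_{ys}$. If $ys > y$, then \ref{H3} shows that $\Delta_y * \nabla_s$ is an iterated extension of $\Delta_{ys}$, $\Delta_y$ and $\Delta_y[1]$.

Now choose $v$ as in Lemma \ref{Alcove} below, and put $u \coloneqq wv$. By \ref{H2} we have $\Delta_u * \nabla_{v^{-1}} \simeq \Delta_w$, and $\Delta_u * \Delta_x \simeq \Delta_{ux}$ for all $x \in W^{\fnt}$. Convolve the map $\Xi \to \Delta_1$ of \ref{H4} with $\Delta_u$ on the left and $\nabla_{v^{-1}}$ on the right. The result is a map to $\Delta_w$ whose fiber is an iterated extension of the connective objects $\Delta_{ux} * \nabla_{v^{-1}}$.
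\end{proof}

The proof relied on the following property of affine Weyl groups.

\begin{lemma}\label{Alcove}
For every $w \in W$ there is $v \in W$ such that $\ell(wvx) = \ell(w) + \ell(v) + \ell(x)$ for all $x \in W^{\fnt}$.
\end{lemma}
\begin{proof}
We may assume that $G$ is not a torus. Let $\fa \subset \Lambda \otimes \bR$ be the open base alcove. Its closure contains the origin, and $\ell(y^{-1} z)$ is the number of affine root hyperplanes separating $y\fa$ from $z\fa$.

Fix $p \in \fa$. For large $t$, the dilate $p + t(w\fa - p)$ contains a point $\mu \in \Lambda$. The open segment from $p$ to $\mu$ then meets $w\fa$. Just before reaching $\mu$, it lies in an alcove whose closure contains $\mu$. Write this alcove as $u\fa$ with $u(0) = \mu$, and put $v \coloneqq w^{-1} u$.

Since $p$ lies on no hyperplane, the closed segment meets each hyperplane at most once. It visits $\fa$, $w\fa$ and $u\fa$ in this order, so $\ell(u) = \ell(w) + \ell(v)$.

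For $x \in W^{\fnt}$, the closures of $u\fa$ and $ux\fa$ both contain $\mu$. A hyperplane separating them therefore meets the segment at $\mu$ and nowhere else, so it does not separate $\fa$ from $u\fa$. Hence $\ell(ux) = \ell(u) + \ell(x)$.
\end{proof}

\subsection*{Full faithfulness}
We now apply dimension shifting on the constructible side.

\begin{proposition}\label{Faithful}
The functor $\Phi$ is fully faithful.
\end{proposition}
\begin{proof}
Fix $y \in W$, and let $C$ be the cone of the unit $\nabla_y \to \Psi \Phi \nabla_y$. It is bounded below by Proposition \ref{Bounded}. Proposition \ref{Tilting}\ref{Tilting2} says that $\Hom(P, C) = 0$ for each of the covers $P = \Delta_{wv} * \Xi * \nabla_{v^{-1}}$ of Proposition \ref{Cover}. So $C = 0$ by Lemma \ref{Shift}.

The $\nabla_y$ generate $\cH$ by \ref{H1}, and $\Psi \Phi$ is continuous. Hence the unit is an isomorphism on all of $\cH$.
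\end{proof}

\section{Proof of the equivalence}
Essential surjectivity follows from the same argument on the coherent side.

\subsection*{Proof of Theorem \ref{Main}}
Let $\cF \in \Coh(\sfY)$, and let $C$ be the cone of the counit $\Phi \Psi \cF \to \cF$. It is bounded below by Proposition \ref{Bounded}. Since $\Phi$ is fully faithful, $\Psi C = 0$. That is, $\Hom(P, C) = 0$ for every $P$ in the image of $\Phi$.

Let $\cK$ be a coherent sheaf on $\sfY$ in degree zero. For $m \gg 0$, Lemma \ref{Serre} says that $\cG \coloneqq \cK * \cL^m$ is perfect and lies in degree zero, and that
\[P \coloneqq \cG \boxtimes \cL^{-m} \to \cK\]
is surjective on $H^0$. The complex $P$ is perfect and lies in degrees $\leq 0$, so the fiber of this map is connective. Moreover $P$ is in the image of $\Phi$, by Proposition \ref{Tilting}\ref{Tilting1}. Lemma \ref{Shift} now gives $C = 0$.

Thus the image of the continuous and fully faithful functor $\Phi$ contains $\Coh(\sfY)$. Hence $\Phi: \cH \to \IndCoh(\sfY)$ is an equivalence, and it is monoidal by construction. Restricting to compact objects gives \eqref{Centralizer}. \qed

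\begin{remark}
We never need exterior products to generate $\Perf(\sfY)$, only to surject onto coherent sheaves. This is why the center of $G$ plays no role.
\end{remark}

\end{document}
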